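\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,enumerate,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CF{{\mathcal F}}
\newcommand\CN{{\mathcal N}}
\newcommand\CP{{\mathcal P}}
\newcommand\FD{{\mathfrak D}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBN{{\mathbb N}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\ii{{\mathrm i}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
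\newtheorem{remarks}[equation]{Remarks}

\begin{document}

\title[Free multiples of multi-arrangements]
{Free multiples of multi-arrangements\\ via Dunkl connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terao proved that constant multiplicities on Coxeter arrangements are free, and Hoge, Mano, R\"ohrle and Stump extended this to the multiples of the order multiplicity of well-generated and of imprimitive unitary reflection groups.
We first show that this phenomenon does not require a group: for every irreducible Dunkl system of rank at least three with positive integer weights, all sufficiently divisible multiples of the weights are free multiplicities with equal exponents.
We then determine all complex multi-arrangements that have infinitely many free multiples.
They are characterized by one identity which involves only the intersection lattice and the multiplicity.
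Thus the analogue of Terao's conjecture for multi-arrangements, which is false, becomes true on passing to sufficiently divisible multiples.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ziegler~\cite{Zie89} extended the notion of freeness from hyperplane arrangements to multi-arrangements.
The basic examples come from reflection groups.
Terao~\cite{Ter02} proved that a Coxeter arrangement is free for every constant multiplicity, and Yoshinaga~\cite{Yos02} constructed bases from a single universal derivation.
Hoge, Mano, R\"ohrle and Stump~\cite{HMRS19} treated the well-generated and the imprimitive unitary reflection groups.
If $\omega$ records the orders of the pointwise stabilizers of the hyperplanes and $h$ is the Coxeter number, they show that $m\omega$ is free with exponents $\{mh,\ldots,mh\}$, and that $m\omega+1$ is free as well.
Abe, Enomoto, Feigin and Yoshinaga~\cite{AEFY21} extended this to all unitary reflection groups by means of quasi-invariants.
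Feigin, Wang and Yoshinaga~\cite{FWY23} gave integral formulas for bases in the classical families, including some multiplicities that are not invariant.

Our aim is to determine all multi-arrangements for which a theorem of this kind holds.
That is, we ask when infinitely many multiples of a given multiplicity are free.

\bigskip

Let $\CA$ be an essential central arrangement in $V\cong\BBC^\ell$ with intersection lattice $L(\CA)$, and let $L_2(\CA)$ be the set of its flats of codimension two.
Throughout, $\omega$ is a multiplicity on $\CA$ whose values $\omega_H$ are positive integers.
For a subspace $X\subseteq V$, let $(\CA_X,\omega_X)$ be the multi-arrangement in $V/X$ formed by the hyperplanes containing $X$.
We write $|\omega|$ for the sum of the values of $\omega$.

Given a Hermitian inner product on $V$, let $p_X$ be the orthogonal projection with kernel~$X$.
Following Couwenberg, Heckman and Looijenga~\cite{CHL05}, we call $(\CA,\omega)$ a \emph{Dunkl system} if the inner product can be chosen so that
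\begin{equation}\label{eq:dunkl}
  \Big[\sum_{K\in\CA_X}\omega_Kp_K,\ p_H\Big]=0
  \qquad\text{for all } X\in L_2(\CA) \text{ and } H\in\CA_X .
\end{equation}
Every positive invariant multiplicity on a reflection arrangement has this property.
There are many other examples; see~\cite{CHL05} and Section~\ref{ssec:example}.

Our first main result removes the group from the theorems quoted above.
Here $\FD(\CA,\nu)$ denotes the module of derivations of $(\CA,\nu)$.

\begin{theorem}\label{thm:main1}
Let $(\CA,\omega)$ be an irreducible Dunkl system of rank $\ell\geq3$, and set $h=|\omega|/\ell$.
There is an integer $N\geq1$ such that for every positive multiple $m$ of $N$,
\begin{enumerate}[(i)]
\item the multi-arrangement $(\CA,m\omega)$ is free with exponents
\[
  \exp(\CA,m\omega)=\{mh,\ldots,mh\},
\]
\item for every $\mu:\CA\to\{0,1\}$ there is an isomorphism of graded modules
\[
  \FD(\CA,m\omega+\mu)\cong\FD(\CA,\mu)(-mh).
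\]
\end{enumerate}
\end{theorem}

There are no invariants and no primitive vector field in this generality.
We use instead the flat connections attached to the weights $s\omega$ for $s\in\BBC$.
Hirzebruch's inequality for line arrangements implies that their residues are rigid.
It follows that their monodromy is an algebraic function of $e^{2\pi\ii s}$, and hence periodic in $s$.
A period $m$ gives a polynomial gauge transformation between the connections for $s$ and $s+m$.
Its limit at $s=0$ is a Saito matrix of $(\CA,m\omega)$.

\bigskip

Our second main result concerns arbitrary multi-arrangements.
Consider the least concave function on $[0,\ell]$ whose graph lies on or above the points $(\codim X,|\omega_X|)$ for $X\in L(\CA)$.
Its slopes $h_1\geq\cdots\geq h_\ell$ on the intervals $[i-1,i]$ are the \emph{slopes} of $(\CA,\omega)$.
Their sum is $|\omega|$.
In rank two, $h_1$ is the larger of $|\omega|/2$ and $\max_H\omega_H$.
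Set
\[
  \sigma(\CA,\omega):=\sum_{i<j}h_ih_j,
  \qquad
  \delta(\CA,\omega):=\sum_{X\in L_2(\CA)}\sigma(\CA_X,\omega_X)-\sigma(\CA,\omega).
\]
The \emph{defect} $\delta(\CA,\omega)$ depends only on $L(\CA)$ and $\omega$.
It is never negative, see Proposition~\ref{prop:structure}.

\begin{theorem}\label{thm:main2}
Let $(\CA,\omega)$ be a complex multi-arrangement as above, and let $\CN(\CA,\omega)$ be the set of integers $m\geq1$ for which $(\CA,m\omega)$ is free.
\begin{enumerate}[(i)]
\item If $\delta(\CA,\omega)>0$, then $\CN(\CA,\omega)$ is finite. Its elements satisfy
\[
  m\,\delta(\CA,\omega)\leq(\ell^2+8)\,|\CA|\,|\omega| .
\]
\item If $\delta(\CA,\omega)=0$, then there is an $N\geq 1$ such that $\CN(\CA,\omega)$ contains all positive multiples of $N$ and is, up to a finite set, a union of residue classes modulo~$N$.
\end{enumerate}
In particular, whether $(\CA,m\omega)$ is free for all sufficiently divisible $m$ depends only on $L(\CA)$ and $\omega$.
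\end{theorem}

For constant multiplicities we obtain a converse to Terao's theorem.
As usual, $\CA^H$ is the restriction of $\CA$ to $H$.

\begin{corollary}\label{cor:constant}
Let $\CA$ be an irreducible arrangement of $n$ hyperplanes and of rank $\ell\geq3$.
Then infinitely many constant multiplicities on $\CA$ are free if and only if
\[
  |\CA^H|=n+1-\frac{2n}{\ell}
  \qquad\text{and}\qquad
  |\CA_X|<\frac n\ell\codim X
\]
for all $H\in\CA$ and all flats $X\neq 0,V$.
\end{corollary}

\begin{remarks}
(i) Terao's conjecture asserts that the freeness of a simple arrangement is determined by its intersection lattice.
Over $\BBC$ it is known for arrangements of at most twenty lines~\cite{AS26}, and over $\mathbb F_{121}$ it is false~\cite{Tsu26}.
Its analogue for complex multi-arrangements fails already for six planes in $\BBC^3$, see~\cite{DW17}.
So the passage to multiples in the last assertion of Theorem~\ref{thm:main2} cannot be avoided.
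We do not settle the conjecture itself.

(ii) Our proof gives no explicit value of $N$.
For reflection groups, it therefore recovers the known results only for sufficiently divisible $m$.
For such $m$, Theorem~\ref{thm:main1}(ii) says that $(\CA,m\omega+1)$ is free if and only if $\CA$ is.
We do not decide whether the arrangement of a Dunkl system is always free; compare the conjecture of Feigin and Veselov on $\vee$-systems~\cite{FV18}.

(iii) Suppose that $|\omega_X|<\frac{|\omega|}\ell\codim X$ for all flats $X\neq0,V$.
In this case, $\delta\geq0$ is a form of the Miyaoka--Yau inequality of de~Borbon and Panov, who also identified its equality case with the Dunkl condition~\cite{dBP24,dBP25}.
The trace argument in Section~\ref{ssec:defect} adapts theirs.

(iv) For reflection groups, the comparison of monodromy representations at parameters differing by integers goes back to Opdam~\cite{Opd00}, see also Berest and Chalykh~\cite{BC11}.
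It underlies the permutation $\Psi$ in~\cite{HMRS19}.
There the dependence on $e^{2\pi\ii s}$ is controlled by the Hecke algebra, which we replace by Proposition~\ref{prop:rigid}.
\end{remarks}

Section~\ref{sec:prelim} collects the background on multi-arrangements and Dunkl systems.
In Section~\ref{sec:proof1} we prove Theorem~\ref{thm:main1} in the stronger form of Theorem~\ref{thm:main1strong}.
Theorem~\ref{thm:main2} and Corollary~\ref{cor:constant} are proved in Section~\ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

Our general reference for arrangements is~\cite{OT92}.

\subsection{Multi-arrangements and their derivations}

Let $S=S(V^*)$ and $\BBN=\{0,1,2,\ldots\}$, and fix $\alpha_H\in V^*$ with kernel $H$ for each $H\in\CA$.
We regard an element $\theta$ of $\Der_S=S\otimes V$ as a polynomial map $V\to V$, so that $\theta(\alpha)=\alpha\circ\theta$ for $\alpha\in V^*$.
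Derivations are graded by their polynomial degree $\pdeg$.
For $\nu:\CA\to\BBN$, set
\[
  \FD(\CA,\nu):=\{\theta\in\Der_S\mid\theta(\alpha_H)\in\alpha_H^{\nu_H}S\text{ for all }H\in\CA\}.
\]
If this module is free, then $(\CA,\nu)$ is \emph{free}, and the degrees of a homogeneous basis are its \emph{exponents}.
Multi-arrangements of rank at most two are free.
Localizations of free multi-arrangements are free, and a product is free if and only if its factors are.

\begin{theorem}[{\cite[Thm.~8]{Zie89}}]\label{thm:saito}
Homogeneous elements $\theta_1,\ldots,\theta_\ell$ of $\FD(\CA,\nu)$ form a basis if and only if they are linearly independent over $S$ and $\sum\pdeg\theta_i=|\nu|$.
\end{theorem}

We also need the local-global formula of Abe, Terao and Wakefield.

\begin{theorem}[{\cite[\S4]{ATW07}}]\label{thm:ATW}
Let $(\CA,\nu)$ be free with exponents $\{d_1,\ldots,d_\ell\}$.
For $X\in L_2(\CA)$, let $\{d_1^X,d_2^X\}$ be the exponents of $(\CA_X,\nu_X)$.
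Then
\[
  \sum_{i<j}d_id_j=\sum_{X\in L_2(\CA)}d_1^Xd_2^X .
\]
\end{theorem}

\begin{lemma}\label{lem:subspace}
Let $U\subseteq V$ be a subspace of dimension $u$.
If $\theta_1,\ldots,\theta_u\in\FD(\CA,\nu)$ are homogeneous, linearly independent over $S$ and take their values in $U$, then
\[
  \sum\pdeg\theta_i\geq|\nu|-|\nu_U| .
\]
\end{lemma}

\begin{proof}
If $U\not\subseteq H$, then $\alpha_H|_U$ can be taken as a coordinate on $U$.
So $\alpha_H^{\nu_H}$ divides the non-zero determinant of $\theta_1,\ldots,\theta_u$ with respect to a basis of $U$.
\end{proof}

\subsection{Dunkl systems}\label{ssec:dunkl}

Let $(\CA,\omega)$ be an irreducible Dunkl system, and let $h=|\omega|/\ell$.
We call $X\in L_2(\CA)$ \emph{double} if $|\CA_X|=2$, and \emph{multiple} otherwise.
We write $H\sim K$ if $H\cap K$ is double.

Two distinct commuting orthogonal projections of rank one have product zero, and an endomorphism of a plane with three distinct eigenlines is a scalar.
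Hence~\eqref{eq:dunkl} says that
\begin{equation}\label{eq:local}
  p_Hp_K=0\ \text{ if } H\sim K,
  \qquad
  \sum_{H\in\CA_X}\omega_Hp_H=h_Xp_X\ \text{ if $X$ is multiple},
\end{equation}
where $h_X:=|\omega_X|/2$.

\begin{lemma}\label{lem:basic}
The $p_H$ generate the algebra $\End V$, and $\sum_H\omega_Hp_H=h\cdot1$.
Moreover,
\begin{equation}\label{eq:stable}
  |\omega_U|<h\codim U\qquad\text{for every subspace } U\neq0,V.
\end{equation}
\end{lemma}

\begin{proof}
A subspace $U$ is invariant under all $p_H$ if and only if each line $H^\perp$ lies in $U$ or in~$U^\perp$.
As $\CA$ is irreducible, this forces $U=0$ or $U=V$, and Burnside's theorem gives the first claim.
Grouping the hyperplanes $K\neq H$ according to $H\cap K$, we see from~\eqref{eq:dunkl} that $\sum_K\omega_Kp_K$ commutes with each $p_H$.
So it is a scalar, which equals $h$ by taking traces.
Finally,
\[
  h\codim U=\sum_H\omega_H\tr(p_Hp_U)\geq|\omega_U|,
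\]
and equality holds only if each $H^\perp$ lies in $U^\perp$ or in $U$.
\end{proof}

For fixed $H$, the same grouping gives
\begin{equation}\label{eq:grouped}
  h\cdot 1=\omega_Hp_H+\sum_{X}(h_Xp_X-\omega_Hp_H)+\sum_{K\sim H}\omega_Kp_K,
\end{equation}
where $X$ runs over the multiple flats in $H$.
Evaluating on $H^\perp$, we get
\begin{equation}\label{eq:h}
  h=\omega_H+\sum_X(h_X-\omega_H).
\end{equation}

On the complement $M$ of $\CA$ in $V$, consider the closed $\End V$-valued form
\[
  A:=\sum_{H\in\CA}\omega_Hp_H\,\frac{d\alpha_H}{\alpha_H}.
\]
We have $A\wedge A=\sum_{X\in L_2(\CA)}A_X\wedge A_X$, where $A_X$ is the partial sum over $\CA_X$.
Each term vanishes by~\eqref{eq:local}.
This is clear if $X$ is double.
If $X$ is multiple and $H\in\CA_X$, then $A_X-h_Xp_X\,d\alpha_H/\alpha_H$ is pulled back from the curve $\mathbb P(V/X)$, and its coefficients commute with $p_X$.
Therefore the equation
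\begin{equation}\label{eq:ode}
  dY=s\,YA
\end{equation}
is integrable for every $s\in\BBC$.
Let $Y_s$ be the $\GL(V)$-valued solution on the universal cover of $M$ which equals $1$ at the base point.
Continuation along $\gamma\in\pi_1(M)$ replaces $Y_s$ by $r_s(\gamma)Y_s$.
This defines the \emph{monodromy representation} $r_s$.
It is an entire function of $s$, and
\begin{equation}\label{eq:firstorder}
  r_s(\gamma)=1+s\int_\gamma A+O(s^2).
\end{equation}
Take a small disc with coordinate $z=\alpha_H$ which is transversal to $H$ and meets no other hyperplane.
If $s\omega_H\notin\BBZ$, then the singularity of~\eqref{eq:ode} at $z=0$ is non-resonant.
So every branch of $Y_s$ on the punctured disc has the form
\begin{equation}\label{eq:frobenius}
  Y_s=c_s\,z^{s\omega_Hp_H}F_s(z),
\end{equation}
with $c_s\in\GL(V)$, with $F_s$ holomorphic, and with $F_s(0)=1$.

We use two standard facts about $\pi_1(M)$, see~\cite[\S5.3]{OT92}.
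It is generated by suitable meridians $\gamma_H$, one for each $H\in\CA$.
For every $X\in L_2(\CA)$, there are conjugates $\gamma'_H$ of the $\gamma_H$ with $H\in\CA_X$ whose product, in a suitable order, commutes with each of them.

Finally, we record Hirzebruch's inequality in the weak form that we need.

\begin{theorem}[\cite{Hir83}]\label{thm:hirzebruch}
Consider $n\geq4$ lines in the complex projective plane, no $n-1$ of which are concurrent.
Then at least $n$ points lie on exactly two or exactly three of them.
\end{theorem}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

In this section, $(\CA,\omega)$ is an irreducible Dunkl system of rank $\ell\geq3$.
For a family $(a_H)_{H\in\CA}$ of endomorphisms of $V$ and $X\in L_2(\CA)$, we write $a(X):=\sum_{H\in\CA_X}\omega_Ha_H$.

\subsection{Rigidity of the residues}

The assumption on the rank is used only in the following lemma.

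\begin{lemma}\label{lem:vanishing}
Suppose that $a_H=(1-p_H)a_Hp_H$ for all $H\in\CA$, and that $p_Xa(X)=0$ for all $X\in L_2(\CA)$.
Then $a_H=0$ for all $H$.
\end{lemma}

\begin{proof}
Write $\omega_Ha_H=u_H\otimes\alpha_H$ with $u_H\in H$.
Let $X\in L_2(\CA)$.
The maps $u_H\otimes\alpha_H$ with $H\in\CA_X$ induce nilpotent endomorphisms of the plane $V/X$, whose sum is zero by hypothesis.
Up to three non-zero nilpotent endomorphisms of a plane with distinct kernels are linearly independent, because they give distinct points of a smooth conic in $\mathbb P(\mathfrak{sl}_2)$.
Hence
\begin{equation}\label{eq:four}
  \text{the number of $H\in\CA_X$ with $u_H\notin X$ is zero or at least four.}
\end{equation}

Let $Z$ be a flat of codimension three which lies in at least two multiple flats.
We claim that the set
\[
  \CB:=\{H\in\CA_Z\mid u_H\notin Z\}
\]
is empty.
View $\CA_Z$ as an arrangement of lines in $\mathbb P(V/Z)$.
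For $H\in\CB$, the vector $u_H$ defines a point on the line $H$.
By~\eqref{eq:four}, every other intersection point of $\CA_Z$ on $H$ lies on at least four lines of $\CB$.
Each line of $\CA_Z$ carries at least two intersection points.
So if $\CB$ is not empty, then $|\CB|\geq4$.
Moreover, each line of $\CB$ contains at most one point lying on exactly two or three lines of $\CB$.
By Theorem~\ref{thm:hirzebruch}, all lines of $\CB$ but at most one pass through a common point.
An exceptional line would contain at least three double points of $\CB$.
Thus all lines of $\CB$ pass through this point, and each of them carries only one further intersection point of $\CA_Z$.
Two lines of $\CA_Z$ which miss the common point then meet on every line of $\CB$, and so they coincide.
Hence $\CA_Z$ consists of a pencil and one more line.
It then has only one multiple point, contrary to the choice of $Z$.
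This proves the claim.

Now let $X$ be multiple.
As $\ell\geq3$, the plane $X^\perp$ is not invariant under all $p_K$.
So there are $K\notin\CA_X$ and $H'\in\CA_X$ with $p_Kp_{H'}\neq0$.
By~\eqref{eq:local}, the flat $K\cap H'$ is multiple.
The claim applies to $Z=X\cap K$ and shows that $u_H\in X$ for all $H\in\CA_X$.
For double flats $X$ the same holds by~\eqref{eq:four}.
Thus $u_H$ lies in every hyperplane of $\CA$, and $u_H=0$.
\end{proof}

Let $\CP\subseteq\End V$ be the affine variety of idempotents of rank one.
Let $\CF\subseteq\CP^\CA$ be the set of tuples $(P_H)$ with
\[
  [P(X),P_H]=0\qquad\text{for all } X\in L_2(\CA)\text{ and } H\in\CA_X.
\]
It is stable under simultaneous conjugation and contains the point $\mathbf p:=(p_H)$.

\begin{proposition}\label{prop:rigid}
Every tangent vector to $\CF$ at $\mathbf p$ has the form $([\xi,p_H])_{H\in\CA}$ with $\xi\in\End V$.
In particular, $\dim_{\mathbf p}\CF\leq\ell^2-1$.
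\end{proposition}

\begin{proof}
A tangent vector to $\CP^\CA$ at $\mathbf p$ has components $a_H+b_H$ with
\[
  a_H=(1-p_H)a_Hp_H,\qquad b_H=p_Hb_H(1-p_H).
\]
Suppose that it is tangent to $\CF$.
We use the norm $\|a\|^2=\tr(a^*a)$ on $\End V$.
Adding $([\xi,p_H])$ changes $a_H$ by $(1-p_H)\xi p_H$.
After such a change, we may assume that $\sum\omega_H\|a_H\|^2$ is minimal.
Then $\sum\omega_H\tr(a_H^*\xi)=0$ for all $\xi$, that is,
\[
  a:=\sum_{H\in\CA}\omega_Ha_H=0 .
\]
We have to show that all $a_H$ and $b_H$ vanish.

We first linearize the equations of $\CF$.
If $H\sim K$, the equation is $[P_K,P_H]=0$.
Multiplying its linearization by $p_K$ on the left and by $p_H$ on the right gives
\begin{equation}\label{eq:R1}
  p_Ka_H+b_Kp_H=0 .
\end{equation}
If $X$ is multiple and $H\in\CA_X$, the linearized equation is
\begin{equation}\label{eq:linearized}
  [a(X)+b(X),p_H]+h_X[p_X,a_H+b_H]=0 .
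\end{equation}
Multiply by $p_X$ on both sides.
We find that $p_X(a(X)+b(X))p_X$ commutes with all $p_H$ for $H\in\CA_X$, and so is a scalar on $X^\perp$.
Its trace is zero, whence
\begin{equation}\label{eq:R2}
  p_Xa(X)+b(X)p_X=0 .
\end{equation}
Next multiply~\eqref{eq:linearized} by $1-p_X$ on the left and by $p_X$ on the right.
With $T:=(1-p_X)a(X)$, this gives $Tp_H=h_X(1-p_X)a_H$.
Since $T=Tp_X$, we have $\sum_{H\in\CA_X}\omega_H\|Tp_H\|^2=h_X\|T\|^2$ by~\eqref{eq:local}.
Therefore
\begin{equation}\label{eq:R3}
  \|a(X)\|^2=\|p_Xa(X)\|^2+h_X\sum_{H\in\CA_X}\omega_H\big(\|a_H\|^2-\|p_Xa_H\|^2\big).
\end{equation}

In the next three displays, $X$ runs over multiple flats only.
If $H\sim K$, then $a_H$ and $a_K$ are orthogonal.
So~\eqref{eq:R3} and~\eqref{eq:h} give
\begin{align*}
  \|a\|^2&=\sum_H\omega_H^2\|a_H\|^2+\sum_X\Big(\|a(X)\|^2-\sum_{H\in\CA_X}\omega_H^2\|a_H\|^2\Big)\\
  &=\sum_X\|p_Xa(X)\|^2+\sum_H\omega_H\Big(h\|a_H\|^2-\sum_{X\subseteq H}h_X\|p_Xa_H\|^2\Big).
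\end{align*}
As $p_Ha_H=0$, it follows from~\eqref{eq:grouped} that
\[
  h\|a_H\|^2=\sum_{X\subseteq H}h_X\|p_Xa_H\|^2+\sum_{K\sim H}\omega_K\|p_Ka_H\|^2 .
\]
Altogether,
\[
  0=\|a\|^2=\sum_X\|p_Xa(X)\|^2+\sum_H\sum_{K\sim H}\omega_H\omega_K\|p_Ka_H\|^2 .
\]
Every term vanishes.
Since $p_{H\cap K}=p_H+p_K$ for $H\sim K$, we obtain $p_Xa(X)=0$ for all $X\in L_2(\CA)$.
By Lemma~\ref{lem:vanishing}, all $a_H$ are zero.
Now~\eqref{eq:R1} and~\eqref{eq:R2} give $b(X)p_X=0$ for all $X\in L_2(\CA)$.
So Lemma~\ref{lem:vanishing} also applies to the adjoints $b_H^*$, and all $b_H$ are zero.
\end{proof}

\subsection{Periodicity of the monodromy}

\begin{proposition}\label{prop:periodic}
There is an integer $N\geq1$ such that the representations $r_{m+\varepsilon}$ and $r_\varepsilon$ are isomorphic for all $m\in N\BBZ$ and all sufficiently small $\varepsilon>0$.
\end{proposition}

\begin{proof}
Put $q=e^{2\pi\ii s}$.
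For small $s\neq0$, formula~\eqref{eq:frobenius} shows that
\[
  r_s(\gamma_H)=1+(q^{\omega_H}-1)P_H(s)\qquad\text{with } P_H(s)\in\CP .
\]
By~\eqref{eq:firstorder}, $P_H$ extends holomorphically to a disc $\Delta$ around $0$, and $P_H(0)=p_H$.
By Lemma~\ref{lem:basic}, we may shrink $\Delta$ so that the $P_H(s)$ generate $\End V$ for all $s\in\Delta$.
In particular, $r_s$ is irreducible for small $s\neq0$.

Let $Z\subseteq\BBC^*\times\CP^\CA$ be the Zariski closure of the image of the map
\[
  \Delta\times\GL(V)\to\BBC^*\times\CP^\CA,
  \qquad (s,g)\mapsto\big(e^{2\pi\ii s},(gP_H(s)g^{-1})_H\big).
\]
It is irreducible, since the source is a connected complex manifold.
It is stable under conjugation and contains $(1,\mathbf p)$.
Write $q$ and $P_H$ also for the coordinates on $Z$.
The relations of $\pi_1(M)$ hold on a dense subset of $Z$.
Hence
\[
  R(\gamma_H):=1+(q^{\omega_H}-1)P_H
\]
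defines a representation $R$ of $\pi_1(M)$ over the domain $\BBC[Z]$, in which $q-1\neq0$.

Let $X\in L_2(\CA)$, and let $\gamma'$ be the product of the conjugates $\gamma'_H$ from Section~\ref{ssec:dunkl}.
Since $R$ is trivial modulo $q-1$, we can write
\[
  R(\gamma'_H)=1+(q-1)B_H,\qquad R(\gamma')=1+(q-1)B,
\]
where $B_H\equiv\omega_HP_H$ and $B\equiv P(X)$ modulo $q-1$.
As $\gamma'$ commutes with $\gamma'_H$, we have $(q-1)^2[B,B_H]=0$, and so $[B,B_H]=0$.
Thus the hypersurface $q=1$ of $Z$ is contained in $\{1\}\times\CF$.
Proposition~\ref{prop:rigid} now gives $\dim Z\leq\ell^2$.

Fix $\gamma\in\pi_1(M)$.
The morphism $(q,\tr R(\gamma)):Z\to\BBC^2$ is constant on $\GL(V)$-orbits.
These have dimension $\ell^2-1$ on the dense open set where the $P_H$ generate $\End V$.
So the image lies in a curve.
By the identity theorem, the entire function $f(s):=\tr r_s(\gamma)$ satisfies
\[
  \Phi(e^{2\pi\ii s},f(s))=0\qquad\text{for all } s\in\BBC,
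\]
for some non-zero polynomial $\Phi$.
The functions $f(s+j)$ with $j\in\BBZ$ are then roots of one non-zero polynomial over the domain of entire functions.
Two of them coincide, so $f$ has a positive integer period.

The semisimplification of a tuple of matrices is determined by the traces of finitely many fixed words in them~\cite{Pro76}.
Let $N$ be a common integer period of these traces for the tuple $(r_s(\gamma_H))_H$.
Then $r_{m+\varepsilon}$ and $r_\varepsilon$ have the same semisimplification for $m\in N\BBZ$, and $r_\varepsilon$ is irreducible.
\end{proof}

\subsection{Construction of a basis}

The following theorem contains Theorem~\ref{thm:main1}.

\begin{theorem}\label{thm:main1strong}
Let $N$ be as in Proposition~\ref{prop:periodic}.
For every positive multiple $m$ of $N$, there is a homogeneous $G\in S\otimes\End V$ of degree $mh$ with $dG=m\,GA$ such that
\begin{enumerate}[(i)]
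\item the columns of $G$ form a basis of $\FD(\CA,m\omega)$, and
\item $G\,\FD(\CA,\mu)=\FD(\CA,m\omega+\mu)$ for every $\mu:\CA\to\{0,1\}$.
\end{enumerate}
Moreover, for every $\mu:\CA\to\BBN$, the graded Betti numbers of $\FD(\CA,m\omega+\mu)(mh)$ are the same for all but finitely many such $m$.
\end{theorem}

\begin{proof}
For small $\varepsilon>0$, choose $C_\varepsilon\in\GL(V)$ with $C_\varepsilon r_{m+\varepsilon}=r_\varepsilon C_\varepsilon$.
Then
\[
  G_\varepsilon:=Y_\varepsilon^{-1}C_\varepsilon Y_{m+\varepsilon}
\]
is single-valued on $M$, and
\begin{equation}\label{eq:gauge}
  dG_\varepsilon=(m+\varepsilon)\,G_\varepsilon A-\varepsilon\,AG_\varepsilon .
\end{equation}
On a disc transversal to $H$, formula~\eqref{eq:frobenius} gives
\[
  G_\varepsilon=F_\varepsilon^{-1}\,z^{-\varepsilon\omega_Hp_H}\,c\,z^{(m+\varepsilon)\omega_Hp_H}\,F_{m+\varepsilon}
\]
with $c\in\GL(V)$.
As this is single-valued, $c$ commutes with $e^{2\pi\ii\varepsilon\omega_Hp_H}$, and hence with $p_H$.
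So $G_\varepsilon=F_\varepsilon^{-1}\,c\,z^{m\omega_Hp_H}F_{m+\varepsilon}$ is holomorphic on the disc, with value $c(1-p_H)$ at $z=0$.
This holds for all such discs.
Thus $G_\varepsilon$ is holomorphic outside the flats of codimension two, and by Hartogs' theorem on all of $V$.
Also $p_HG_\varepsilon$ vanishes on $H$.
By Lemma~\ref{lem:basic}, the value of $A$ on the Euler vector field is $h\cdot 1$.
So~\eqref{eq:gauge} shows that $G_\varepsilon$ is a homogeneous polynomial of degree $mh$.
In particular, $mh$ is an integer.

The $G_\varepsilon$ lie in a fixed finite-dimensional vector space.
Rescale them to have norm one, and let $G$ be their limit along a suitable sequence $\varepsilon\to0$.
Then
\[
  G\neq0,\qquad dG=m\,GA,\qquad (\alpha_H\circ G)|_H=0\ \text{ for all } H\in\CA .
\]

Fix $H$.
Use the decomposition $V=H\oplus H^\perp$ and the coordinate $z=\alpha_H$, so that $S=\BBC[H][z]$.
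Expand
\[
  A(\partial_z)=\frac{\omega_Hp_H}{z}+\sum_{i\geq0}B_iz^i ,
\]
where the $B_i$ are homogeneous rational functions on $H$ with values in $\End V$.
The row $y:=\alpha_H\circ G$ satisfies $\partial_zy=m\,yA(\partial_z)$.
If $y\neq0$, write $y=z^k\sum_{i\geq0}y_iz^i$ with $y_i\in\BBC[H]\otimes V^*$ and $y_0\neq0$.
Then $k\geq1$ and $ky_0=m\omega_H\,y_0p_H$.
As $p_H$ is idempotent, this forces
\begin{equation}\label{eq:leading}
  k=m\omega_H\qquad\text{and}\qquad y_0=f\otimes\alpha_H\ \text{ with } 0\neq f\in\BBC[H].
\end{equation}
So the columns of $G$ belong to $\FD(\CA,m\omega)$.

We next show that they are independent.
Since $G$ solves~\eqref{eq:ode} for $s=m$, we have $G=CY_m$ with a constant $C\neq0$.
Let $U$ be the image of $C$, and let $u=\dim U$.
The columns of $G$ take their values in $U$, and $u$ of them are independent over $S$.
Lemma~\ref{lem:subspace} gives $umh\geq m|\omega|-m|\omega_U|$, that is,
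\[
  |\omega_U|\geq h\codim U .
\]
By~\eqref{eq:stable}, $U=V$.
As $\ell mh=|m\omega|$, part (i) follows from Theorem~\ref{thm:saito}.

In particular, $y\neq0$ for every $H$.
Let $\mu:\CA\to\BBN$.
By (i), $G$ identifies $\FD(\CA,m\omega+\mu)(mh)$ with the module of all $\theta\in\Der_S$ such that
\begin{equation}\label{eq:jets}
  \sum_{i<\mu_H}z^i\,(y_i/f)(\theta)\equiv0\pmod{z^{\mu_H}}
  \qquad\text{in } \BBC(H)[z], \text{ for all } H\in\CA .
\end{equation}
If $\mu_H=1$, then by~\eqref{eq:leading} this condition reads $\theta(\alpha_H)\in\alpha_HS$.
This proves (ii).

For the last statement, comparing coefficients in the equation for $y$ gives
\[
  y_i\big(i+m\omega_H(1-p_H)\big)=m\sum_{j<i}y_jB_{i-1-j}\qquad(i\geq1).
\]
Hence $y_i/f$ is a rational function of $m$ whose denominator is a product of factors $m\omega_H+j$ with $j\geq 1$.
Clearing denominators, we see that~\eqref{eq:jets} describes the kernel of the specialization at $s=m$ of a single map
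\[
  S[s]\otimes V\longrightarrow\bigoplus_{H\in\CA}S[s]/(\alpha_H^{\mu_H}).
\]
This map is graded if $s$ has degree zero and the summands are suitably shifted.
By generic freeness, after inverting a non-zero polynomial in $s$, its kernel, image and cokernel are flat over $\BBC[s]$.
After inverting a further polynomial, a minimal graded free resolution of the kernel over $\BBC(s)\otimes S$ is defined and exact over the localized ring.
For all but finitely many $m$, it therefore specializes to a minimal resolution of the kernel at $s=m$.
\end{proof}

\begin{remark}
The expression $(\partial_uG)v=mG\sum_H\omega_H\alpha_H(u)\,p_H(v)/\alpha_H$ is symmetric in $u,v\in V$.
So the derivation $\zeta(x):=G(x)x/(mh+1)$ satisfies $\nabla_\theta\zeta=G\theta$ for all $\theta\in\Der_S$, where $\nabla$ is the standard flat connection.
It takes the place of the universal derivation $\nabla_D^{-m}E$ of~\cite{Yos02,HMRS19}.
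\end{remark}

\subsection{An example}\label{ssec:example}

Let $\CA$ consist of the seven planes
\[
  x_1=0,\quad x_2=0,\quad x_3=0,\quad x_1\pm x_2\pm x_3=0 .
\]
This arrangement is free with exponents $\{1,3,3\}$, and it is not a reflection arrangement.
Give the plane $x_i=0$ multiplicity $a_i\geq1$ and the other four planes multiplicity $w$, where $a_1+a_2+a_3=2w$.
Declare $x_1,x_2,x_3\in V^*$ to be orthogonal, with
\[
  \|x_i\|^2=\lambda_i:=\frac{2w-a_i}{4w},\qquad\text{so that } \lambda_1+\lambda_2+\lambda_3=1 .
\]
The three double flats come from the pairs $x_i,x_j$, which are orthogonal.
The six multiple flats come from the triples $x_i,\ u+x_i,\ u-x_i$ with $u=x_j\pm x_k$.
The weighted sum of the three projections has the eigenvectors $x_i$ and $u$, with eigenvalues $a_i+2w\lambda_i$ and $2w(1-\lambda_i)$.
These are equal, so $(\CA,\omega)$ is a Dunkl system with $h=2w$.
For all sufficiently divisible $m$, Theorem~\ref{thm:main1} gives
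\begin{align*}
  \exp(\CA,m\omega)&=\{2mw,\,2mw,\,2mw\},\\
  \exp(\CA,m\omega+1)&=\{2mw+1,\,2mw+3,\,2mw+3\}.
\end{align*}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

From now on, $(\CA,\omega)$ is arbitrary, and $n:=|\CA|$.

\subsection{Proof of Theorem \ref{thm:main2}(i)}

We show that exponents stay within a bounded distance of slopes.
In rank two, a sharper bound is due to Abe~\cite{Abe13}.

\begin{lemma}\label{lem:slopes}
Let $\nu$ be a positive multiplicity with slopes $h_1\geq\cdots\geq h_\ell$.
If $(\CA,\nu)$ is free with exponents $d_1\geq\cdots\geq d_\ell$, then $|d_i-h_i|\leq\ell^2n$ for all $i$.
\end{lemma}

\begin{proof}
Let $\theta_1,\ldots,\theta_\ell$ be a homogeneous basis with $\pdeg\theta_i=d_i$.
Set $D(k):=d_1+\cdots+d_k$ and $E(k):=h_1+\cdots+h_k$.
Both functions are concave and non-decreasing, and they agree at $0$ and at $\ell$.

Let $X$ be a flat of codimension $k$.
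The images of the $\theta_i$ in $S\otimes V/X$ form a matrix of rank~$k$, whose maximal minors are divisible by $\alpha_H^{\nu_H}$ for all $H\in\CA_X$.
So $|\nu_X|\leq D(k)$, and hence $E\leq D$.

Suppose that $d_k-d_{k+1}\geq n$.
For $v\in V$, the operator $\big(\prod_H\alpha_H\big)\partial_v$ acts coefficientwise on $\FD(\CA,\nu)$ and raises degrees by $n-1$.
It therefore maps $\theta_{k+1},\ldots,\theta_\ell$ into the submodule they generate.
So their span over the fraction field of $S$ is stable under all $\partial_v$.
Differentiating its basis in reduced echelon form shows that this basis is constant.
Thus $\theta_{k+1},\ldots,\theta_\ell$ take their values in a subspace $U$ of codimension $k$.
By Lemma~\ref{lem:subspace}, $D(k)\leq|\nu_U|$.
The hyperplanes containing $U$ meet in a flat of codimension at most $k$, so $|\nu_U|\leq E(k)$.
Hence $D(k)=E(k)$.

Cut $[0,\ell]$ at all such $k$.
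On each piece, the $d_i$ differ from their mean by at most $\ell n$.
So $D$ exceeds its chord by at most $\ell^2n$, while $E$ lies between this chord and $D$.
Thus $0\leq D-E\leq\ell^2n$, and the lemma follows by taking differences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(i)]
Let $(\CA,m\omega)$ be free with exponents $d_1\geq\cdots\geq d_\ell$.
Its slopes are $mh_i$, where the $h_i$ are the slopes of $(\CA,\omega)$.
Both the $d_i$ and the $mh_i$ are non-negative with sum $m|\omega|$.
By Lemma~\ref{lem:slopes},
\[
  \Big|\sum_{i<j}d_id_j-m^2\sigma(\CA,\omega)\Big|
  =\frac12\Big|\sum_i(d_i-mh_i)(d_i+mh_i)\Big|
  \leq\ell^2n\,m|\omega| .
\]
In the same way, $|d_1^Xd_2^X-m^2\sigma(\CA_X,\omega_X)|\leq4|\CA_X|\,m|\omega_X|$ for $X\in L_2(\CA)$.
Moreover,
\[
  \sum_{X\in L_2(\CA)}|\CA_X|\,|\omega_X|=\sum_H\omega_H\sum_{X\subseteq H}|\CA_X|\leq2n|\omega| .
\]
Theorem~\ref{thm:ATW} now gives $m^2\delta(\CA,\omega)\leq(\ell^2+8)\,n\,m|\omega|$.
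\end{proof}

\subsection{Multi-arrangements of defect zero}\label{ssec:defect}

Consider a finite family of non-zero vectors with positive weights in a vector space $W$; proportional vectors are allowed.
The \emph{density} of a non-zero subspace is the total weight of the vectors in it, divided by its dimension.
The family is \emph{stable} if every non-zero proper subspace has smaller density than $W$.
The following lemma is well known, compare~\cite{Bar98,dBP25}.

\begin{lemma}\label{lem:frame}
Let $(v_i)$ be a stable family with weights $w_i$, and let $\eta$ be the density of~$W$.
There is a Hermitian inner product on $W$ for which the orthogonal projections $\bar p_i$ onto the lines $\BBC v_i$ satisfy $\sum w_i\bar p_i=\eta\cdot1$.
\end{lemma}

\begin{proof}
Consider $\sum w_i\log\|v_i\|^2$ as a function on the inner products that have determinant one relative to a fixed inner product.
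At a critical point, $\sum w_i\bar p_i$ is a scalar.
So it suffices to show that this function tends to $+\infty$ at infinity.
Take a sequence leaving every compact set, with eigenvalues $e^{t_1}\leq\cdots\leq e^{t_r}$, where $\sum t_k=0$.
We may assume that the corresponding orthonormal eigenbases converge.
Let $\eta_k<\eta$ be the density of the span of the first $k<r$ limit vectors.
Bounding each $\|v_i\|$ from below by the last coordinate which is non-zero in the limit, we get
\[
  \sum w_i\log\|v_i\|^2\geq\sum_{k<r}(t_{k+1}-t_k)\,k\,(\eta-\eta_k)-O(1).
\]
The right-hand side tends to $+\infty$.
\end{proof}

\begin{proposition}\label{prop:structure}
We have $\delta(\CA,\omega)\geq0$.
If equality holds and $\CA$ is not empty, then $\CA$ has a localization $\CA'$ of smaller rank, possibly empty, such that $\delta(\CA',\omega|_{\CA'})=0$ and $\CB:=\CA\setminus\CA'$ satisfies one of the following.
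\begin{enumerate}[(a)]
\item The rank of $\CA'$ is $\ell-1$, and the intersection $X$ of any two distinct members of $\CB$ lies in some $H_0\in\CA'$ with $\omega_{H_0}\geq\sum_{H\in\CB_X}\omega_H$.
\item We have $\CA=\CA'\times\CB$, and $(\CB,\omega|_\CB)$ is an irreducible Dunkl system.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $0=U_0\subset U_1\subset\cdots\subset U_t=V^*$ as follows.
Consider the non-zero images of the $\alpha_H$ in $V^*/U_{j-1}$, with weights $\omega_H$.
Let $W_j=U_j/U_{j-1}$ be minimal among the non-zero subspaces of maximal density, and let $\eta_j$ be this density.
Then $U_j$ is spanned by some of the $\alpha_H$, the family in $W_j$ is stable, and $\eta_1\geq\cdots\geq\eta_t$.
A subspace $U\subseteq V^*$ has total weight at most $\sum_j\eta_j\dim\big((U\cap U_j)/(U\cap U_{j-1})\big)$, with equality for the $U_j$.
So the slopes of $(\CA,\omega)$ are the $\eta_j$, each repeated $\dim W_j$ times.

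Give each $W_j$ an inner product as in Lemma~\ref{lem:frame}, and form the orthogonal sum of the~$W_j$.
For $\alpha_H\in U_j\setminus U_{j-1}$, let $\bar\alpha_H$ be its image in $W_j$, and let $\bar p_H$ be the orthogonal projection onto $\BBC\bar\alpha_H$.
The eigenvalues of $\sum\omega_H\bar p_H$ are the slopes.
Write $\sigma_2$ for the second elementary symmetric function of the eigenvalues of an operator.
Then
\begin{equation}\label{eq:trace}
  \sigma(\CA,\omega)
  =\sum_{\{H,K\}}\omega_H\omega_K\big(1-\tr\bar p_H\bar p_K\big)
  =\sum_{X\in L_2(\CA)}\sigma_2(\bar P_X),
\end{equation}
where the middle sum is over the two-element subsets of $\CA$, and $\bar P_X:=\sum_{H\in\CA_X}\omega_H\bar p_H$.
Let $\Pi_X\subseteq V^*$ be the annihilator of $X$.
The image of $\bar P_X$ lies in the associated graded space of the plane $\Pi_X$.
So $\bar P_X$ is positive semidefinite of rank at most two and of trace $|\omega_X|$.
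Its largest eigenvalue $\lambda_X$ therefore satisfies
\begin{equation}\label{eq:lambda}
  \lambda_X\geq\max\Big\{\tfrac12|\omega_X|,\ \max_{H\in\CA_X}\omega_H\Big\}.
\end{equation}
The right-hand side is the larger slope of $(\CA_X,\omega_X)$.
Hence $\sigma_2(\bar P_X)\leq\sigma(\CA_X,\omega_X)$.
By~\eqref{eq:trace}, $\delta(\CA,\omega)\geq0$, with equality if and only if~\eqref{eq:lambda} is an equality for every $X$.

Assume that this is the case, and let $\CA':=\{H\mid\alpha_H\in U_{t-1}\}$.
The same criterion, applied to the flag $U_0\subset\cdots\subset U_{t-1}$, shows that $\CA'$ has defect zero.
Call $H,K\in\CB$ \emph{parallel} if $\bar\alpha_H$ and $\bar\alpha_K$ are proportional.
Let $H,K\in\CB$ be distinct, and let $X=H\cap K$.

Suppose that $H$ and $K$ are parallel.
Then $\Pi_X\cap U_{t-1}$ is a line.
So all members of $\CB_X$ are parallel, and $\CA'_X$ has at most one element.
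Let $b$ and $a$ be the total weights of $\CB_X$ and of~$\CA'_X$.
Then $\lambda_X=\max\{a,b\}$.
As $|\CB_X|\geq2$, equality in~\eqref{eq:lambda} forces $a\geq b$.
If $\dim W_t=1$, this proves (a).

Suppose that $H$ and $K$ are not parallel.
Then $\Pi_X$ maps injectively to $W_t$.
So $\CA_X\subseteq\CB$, and no two members of $\CA_X$ are parallel.
If $\lambda_X=|\omega_X|/2$, then $\bar P_X$ is a scalar on the image of $\Pi_X$.
If $\lambda_X=\omega_{H'}$ for some $H'\in\CA_X$, then $\bar\alpha_{H'}$ is orthogonal to the vectors of all other members of $\CA_X$, and so $\CA_X$ is an orthogonal pair.
In both cases,
\begin{equation}\label{eq:commute}
  [\bar P_X,\bar p_{H'}]=0\qquad\text{for all } H'\in\CA_X .
\end{equation}

It remains to prove (b) when $\dim W_t\geq2$.
Scale the forms $\alpha_H$ for $H\in\CB$ so that the $\bar\alpha_H$ are unit vectors, which coincide for parallel hyperplanes.
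Define a linear map
\[
  T:W_t\to V^*,\qquad T(v):=\sum_{K\in\CB}\omega_K\langle v,\bar\alpha_K\rangle\,\alpha_K .
\]
The image of $T(v)$ in $W_t$ is $\eta_tv$.
Fix $H\in\CB$, let $[H]$ be its parallel class, and let $w$ be the total weight of $[H]$.
By stability, $w<\eta_t$.
In the sum defining $T(\bar\alpha_H)$, group the $K\notin[H]$ according to $X=H\cap K$.
Each partial sum lies in $\Pi_X$.
By~\eqref{eq:commute}, its image in $W_t$ is a multiple of $\bar\alpha_H$, so it is itself a multiple of $\alpha_H$.
Comparing images in $W_t$, we find
\[
  T(\bar\alpha_H)=\sum_{K\in[H]}\omega_K\alpha_K+(\eta_t-w)\,\alpha_H .
\]
Thus $\alpha_H$ depends only on $[H]$.
So $[H]=\{H\}$ and $T(\bar\alpha_H)=\eta_t\alpha_H$.
The forms of $\CB$ therefore span the image of $T$, which is a complement of $U_{t-1}$.
Hence $\CA=\CA'\times\CB$.
The factor $\CB$ is irreducible by stability.
It is a Dunkl system by~\eqref{eq:commute}, since the transposes of the $\bar p_H$ are the projections $p_H$ for the dual inner product.
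\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}(ii)}

Case (a) of Proposition~\ref{prop:structure} is handled by a variant of a result of Abe, Terao and Wakefield on supersolvable multi-arrangements~\cite[\S5]{ATW08}.

\begin{lemma}\label{lem:extension}
In case \textup{(a)} of Proposition~\ref{prop:structure}, we have $\CN(\CA,\omega)=\CN(\CA',\omega|_{\CA'})$.
\end{lemma}

\begin{proof}
One inclusion holds because $\CA'$ is a localization of $\CA$.
For the other, let $\nu=m\omega$ and $\nu'=\nu|_{\CA'}$.
Write $S=S'[y]$, where $S'$ is generated by the forms of $\CA'$.
Let $\CB$ be given by the forms $y-l_i$ with $l_i\in S'$, and let $\nu_i$ be their multiplicities.
Omitting the $\partial_y$-component gives a map
\[
  \FD(\CA,\nu)\to S\otimes_{S'}\FD(\CA',\nu')
\]
whose kernel is freely generated by $\prod(y-l_i)^{\nu_i}\,\partial_y$.
It suffices to show that this map is onto.
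So for $\theta\in\FD(\CA',\nu')$ we need $g\in S$ with
\begin{equation}\label{eq:hermite}
  g\equiv\theta(l_i)\pmod{(y-l_i)^{\nu_i}}\qquad\text{for all } i .
\end{equation}

Over the fraction field of $S'$, there is a unique solution $g$ of degree less than $\sum\nu_i$ in~$y$.
We show that its coefficients lie in $S'_{(\beta)}$ for every prime $\beta\in S'$.
As $\prod(y-l_i)^{\nu_i}$ is monic, it is enough to find some solution in $S'_{(\beta)}[y]$.
By the Chinese remainder theorem, we may treat each class of the $l_i$ modulo $\beta$ separately.
A class with one element presents no problem.
If a class $\{l_1,\ldots,l_k\}$ has $k\geq2$ elements, then $\beta$ is linear and $l_i=l_1+c_i\beta$ with distinct $c_i\in\BBC$.
Set $b=\nu_1+\cdots+\nu_k$.
By (a), $\beta^b$ divides $\theta(\beta)$.
Choose $f\in\BBC[z]$ of degree less than $b$ with $f\equiv c_i$ modulo $(z-c_i)^{\nu_i}$ for $i\leq k$.
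Then
\[
  \theta(l_1)+\theta(\beta)\,f\Big(\frac{y-l_1}{\beta}\Big)
\]
is a polynomial which satisfies~\eqref{eq:hermite} for $i\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}(ii)]
In rank at most two, every multiple is free.
For an irreducible Dunkl system of rank at least three, take $N$ as in Theorem~\ref{thm:main1strong}.
All positive multiples of $N$ lie in $\CN(\CA,\omega)$.
The last statement of that theorem, applied to $\mu=j\omega$ for $0\leq j<N$, shows that freeness is eventually constant on each residue class.

The general case follows by induction on the rank, using Proposition~\ref{prop:structure}.
In case (a), we apply Lemma~\ref{lem:extension}.
In case (b), we have $\CN(\CA,\omega)=\CN(\CA',\omega|_{\CA'})\cap\CN(\CB,\omega|_\CB)$, and we take a common multiple of the two values of $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
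Let $\omega\equiv1$.
For $H\in\CA$, summing over the flats $X\in L_2(\CA)$ in $H$ gives
\begin{equation}\label{eq:count}
  \sum_{X\subseteq H}|\CA_X|=n-1+|\CA^H| .
\end{equation}

Suppose that infinitely many multiples of $\omega$ are free.
Then $\delta(\CA,\omega)=0$ by Theorem~\ref{thm:main2}.
In case (a) of Proposition~\ref{prop:structure} we would have $|\CB|=1$, and $\CA$ would be reducible.
So case (b) holds with $\CA'$ empty, and $(\CA,\omega)$ is a Dunkl system.
The inequalities in the corollary are then instances of~\eqref{eq:stable}.
The formula for $|\CA^H|$ follows from~\eqref{eq:h} and~\eqref{eq:count}.

Conversely, the inequalities imply that all slopes equal $n/\ell$.
By~\eqref{eq:count} and the formula for $|\CA^H|$,
\[
  \sum_{X\in L_2(\CA)}\sigma(\CA_X,\omega_X)
  =\frac14\sum_{X\in L_2(\CA)}|\CA_X|^2
  =\frac n4\Big(2n-\frac{2n}\ell\Big)
  =\binom\ell2\frac{n^2}{\ell^2}.
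\]
So $\delta(\CA,\omega)=0$, and Theorem~\ref{thm:main2}(ii) applies.
\end{proof}

\begin{thebibliography}{HMRS19}

\bibitem[Abe13]{Abe13}
T.~Abe, \emph{Chambers of 2-affine arrangements and freeness of 3-arrangements}, J. Algebraic Combin. \textbf{38} (2013), 65--78.

\bibitem[AEFY21]{AEFY21}
T.~Abe, N.~Enomoto, M.~Feigin, and M.~Yoshinaga, \emph{Free reflection multiarrangements and quasi-invariants}, arXiv:2112.06738.

\bibitem[ATW07]{ATW07}
T.~Abe, H.~Terao, and M.~Wakefield, \emph{The characteristic polynomial of a multiarrangement}, Adv. Math. \textbf{215} (2007), 825--838.

\bibitem[ATW08]{ATW08}
T.~Abe, H.~Terao, and M.~Wakefield, \emph{The Euler multiplicity and addition-deletion theorems for multiarrangements}, J. London Math. Soc. (2) \textbf{77} (2008), 335--348.

\bibitem[AS26]{AS26}
C.~Anghel and R.~Stan, \emph{The generic splitting type and Terao's conjecture for arrangements of at most twenty lines}, arXiv:2612.47159.

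\bibitem[Bar98]{Bar98}
F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem[BC11]{BC11}
Yu.~Berest and O.~Chalykh, \emph{Quasi-invariants of complex reflection groups}, Compos. Math. \textbf{147} (2011), 965--1002.

\bibitem[dBP24]{dBP24}
M.~de~Borbon and D.~Panov, \emph{A Miyaoka--Yau inequality for hyperplane arrangements}, arXiv:2411.09573.

\bibitem[dBP25]{dBP25}
M.~de~Borbon and D.~Panov, \emph{The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections}, preprint, 2025.

\bibitem[CHL05]{CHL05}
W.~Couwenberg, G.~Heckman, and E.~Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{101} (2005), 69--161.

\bibitem[DW17]{DW17}
M.~DiPasquale and M.~Wakefield, \emph{Free multiplicities on the moduli of $X_3$}, arXiv:1707.03961.

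\bibitem[FV18]{FV18}
M.~Feigin and A.~Veselov, \emph{$\vee$-systems, holonomy Lie algebras, and logarithmic vector fields}, Int. Math. Res. Not. (2018), 2070--2098.

\bibitem[FWY23]{FWY23}
M.~Feigin, Z.~Wang, and M.~Yoshinaga, \emph{Integral expressions for derivations of multiarrangements}, arXiv:2309.01287.

\bibitem[Hir83]{Hir83}
F.~Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, 1983, pp.~113--140.

\bibitem[HMRS19]{HMRS19}
T.~Hoge, T.~Mano, G.~R\"ohrle, and C.~Stump, \emph{Freeness of multi-reflection arrangements via primitive vector fields}, Adv. Math. \textbf{350} (2019), 63--96.

\bibitem[Opd00]{Opd00}
E.~Opdam, \emph{Lecture notes on Dunkl operators for real and complex reflection groups}, MSJ Memoirs, vol.~8, Math. Soc. Japan, 2000.

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss., vol.~300, Springer, 1992.

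\bibitem[Pro76]{Pro76}
C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Ter02]{Ter02}
H.~Terao, \emph{Multiderivations of Coxeter arrangements}, Invent. Math. \textbf{148} (2002), 659--674.

\bibitem[Tsu26]{Tsu26}
S.~Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb F_{121}$}, arXiv:2611.35004.

\bibitem[Yos02]{Yos02}
M.~Yoshinaga, \emph{The primitive derivation and freeness of multi-Coxeter arrangements}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{78} (2002), 116--119.

\bibitem[Zie89]{Zie89}
G.~M. Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, Singularities (Iowa City, IA, 1986), Contemp. Math., vol.~90, Amer. Math. Soc., 1989, pp.~345--359.

\end{thebibliography}

\end{document}
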